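\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Hadamard graphs, spin models and finite quantum resources}
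\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two Hadamard graphs of the same size are quantum isomorphic in the commuting-operator sense. We prove that these isomorphisms cannot in general be realized in finite dimensions. This fails at the first opportunity: two Hadamard graphs on $64$ vertices have an isomorphism game that can be won with probability arbitrarily close to $1$, but with certainty by no finite-dimensional strategy. We show that a Hadamard matrix is finite-dimensionally quantum isomorphic to the Sylvester matrix exactly when it has finite depth. In that case we construct a strategy whose dimension is optimal up to a polynomial. As applications, we find unboundedly many finite-dimensional quantum isomorphism classes, isomorphisms that require exponential dimension, and quantum spin models for the Kauffman polynomial that have classical parameters but cannot be reached by bubbling.
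\end{abstract}

\section{Introduction}
The isomorphism game of \cite{AMRSSV} asks two separated players to convince a referee that two graphs are isomorphic. How well they can do depends on the model of entanglement. We write $\Gamma\cong_q\Gamma'$ if they can win with certainty using a finite-dimensional state, and $\Gamma\cong_{qa}\Gamma'$ if such strategies win with probability arbitrarily close to $1$. We write $\Gamma\cong_{qc}\Gamma'$ if they can win with certainty using commuting operators. Each relation implies the next. The first two are known to differ \cite{KPS}, through graphs that encode the linear systems of Slofstra \cite{Slo}.

Spin models supply a large natural family of quantum isomorphic graphs. A Hadamard matrix $H$ of order $N$ determines a distance-regular graph $\Gamma(H)$ on $4N$ vertices, which carries Nomura's spin model \cite{Nom}. Chan and Martin \cite{CM}, and Gromada \cite{Gro}, proved that $\Gamma(H)\cong_{qc}\Gamma(H')$ whenever $H$ and $H'$ have the same order. See \cite{BGHP} for complex Hadamard matrices. These proofs go through planar homomorphism counts \cite{MR} or tensor categories, and they exhibit no finite-dimensional strategy. Bravo Hern\'andez, Hern\'andez Palomares and Viales Sol\'is \cite{BHV} deform spin model graphs by a finite-dimensional procedure called \emph{bubbling}. They leave open {\bf whether the isomorphisms of \cite{CM,Gro} can also be implemented with finite resources}.

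We answer this question in the negative. Write $S_N$ for the Sylvester matrix, the character table of an elementary abelian group of order $N=2^m$.

\begin{thmalpha}\label{A}{\bf [Theorem \ref{thm:sixteen}]}
There is an explicit Hadamard matrix $H_\omega$ of order $16$ such that
$$\Gamma(H_\omega)\cong_{qa}\Gamma(S_{16})\qquad\text{and}\qquad \Gamma(H_\omega)\not\cong_q\Gamma(S_{16}).$$
\end{thmalpha}

The order is the least possible, since Hadamard matrices of order at most $12$ are unique up to equivalence. In particular, two distance-regular graphs on $64$ vertices witness that the set of quantum correlations is not closed.

Theorem \ref{A} comes from a general criterion. A Hadamard matrix generates a quantum permutation group $\bbG_H$, and we let $w(H)\in\mathbb N\cup\{\infty\}$ be its order. We say that $H$ has \emph{finite depth} if $w(H)<\infty$, and is \emph{amenable} if $\bbG_H$ is coamenable. For instance, $w(S_N)=N$.

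\begin{thmalpha}\label{B}{\bf [Theorem \ref{thm:criterion}]}
Let $H,H'$ be Hadamard matrices of the same order $N\geq2$.
\begin{enumerate}[label={\bf (B\arabic*)}]
\item {\bf Exact strategies:} If $H'$ has finite depth, then $\Gamma(H)\cong_q\Gamma(H')$ if and only if $H$ has finite depth.
\item {\bf Their cost:} In that case, the least dimension $D$ of a quantum isomorphism satisfies
$$\sqrt{w(H)/w(H')}\ \leq\ D\ \leq\ 2\,w(H)\,w(H').$$
\item {\bf Approximate strategies:} If $H$ and $H'$ are amenable, then $\Gamma(H)\cong_{qa}\Gamma(H')$.
\end{enumerate}
\end{thmalpha}

The obstruction behind (B1) also separates matrices of infinite depth, and it applies to quantum graphs.

\begin{coralpha}\label{C}{\bf [Theorems \ref{thm:classes}, \ref{thm:cost} and \ref{thm:lattice}]}
\begin{enumerate}[label={\bf (C\arabic*)}]
\item If there is a Hadamard matrix of order $M$, then there are $m+1$ Hadamard graphs of order $16^mM$ that are all related by $\cong_{qa}$, with {\bf no two related by $\cong_q$}.
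\item For $N=4^m$, negating one $\sqrt N\times\sqrt N$ block of $S_N$ gives a graph that is related to $\Gamma(S_N)$ by $\cong_q$, but {\bf only in dimension $2^{\Theta(N)}$}.
\item Every complex Hadamard matrix $H$ of order $N\geq3$ defines a quantum graph on $M_N$ that gives a {\bf quantum spin model for the Kauffman polynomial}, with the parameters of the $N\times N$ lattice graph. It is finite-dimensionally quantum isomorphic to that graph if and only if $H$ has finite depth.
\end{enumerate}
\end{coralpha}

The quantum group $\bbG_H$ is due to Banica, Bichon and Nicoara \cite{BN,BB}. It encodes the standard invariant of the subfactor of $H$ \cite{Jon}, which explains the word \emph{depth}. The matrices in (C2) are twisted tensor products, whose subfactors were studied by Burstein \cite{Bur}. Our guiding analogy is with lattices in products of trees \cite{BM,Wis,GM}, where an irreducible square complex shares its universal cover, but no finite cover, with a product of graphs. The matrix $H_\omega$ hides such a complex in the form of a bireversible automaton. We analyse it with rational power series, a technique used for lamplighter automata in \cite{SS}.

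We do not decide whether all Hadamard graphs of one order are related by $\cong_{qa}$. Nor do we classify the matrices of infinite depth up to $\cong_q$.

\section{Preliminaries}
A {\bf magic unitary} over a unital C*-algebra $\cR$ is a square matrix of projections in $\cR$ whose rows and columns sum to $1$. It has {\bf dimension $D$} if $\cR=M_D$. A {\bf quantum isomorphism over $\cR$} between graphs with adjacency matrices $A,A'$ is a magic unitary $U$ with $UA=A'U$. By \cite{AMRSSV,KPS}, $\Gamma\cong_q\Gamma'$ if and only if there is one over a matrix algebra. Likewise, $\Gamma\cong_{qa}\Gamma'$ if and only if there is one over an ultrapower $R^\cU$ of the hyperfinite $\mathrm{II}_1$ factor.

A {\bf complex Hadamard matrix} is an $N\times N$ matrix with entries of modulus $1$ and orthogonal rows. Without the adjective, the entries are $\pm1$. The {\bf Hadamard graph} $\Gamma(H)$ has vertices $i^\pm$ for each row $i$ and $a^\pm$ for each column $a$, with $i^\varepsilon\sim a^\delta$ if and only if $H_{ia}=\varepsilon\delta$. We call $N$ its order. It is connected for $N\geq2$.

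Finite-dimensional $N\times N$ magic unitaries are the finite-dimensional $*$-representations of the Hopf $*$-algebra $\mathcal O(S_N^+)$ of the quantum permutation group. They form a rigid C*-tensor category, with product and conjugation
$$(p\boxtimes p')_{ij}=\sum_l p_{il}\otimes p'_{lj},\qquad \overline p_{ij}=p_{ji}^{\,t}.$$
Let $\mathsf N_p$ be the matrix of $s\mapsto s\boxtimes p$ on the irreducible objects. Frobenius reciprocity, and the Schur test with weights $\dim s$, give
\begin{equation}\label{eq:norm}
\mathsf N_p^{\,*}=\mathsf N_{\overline p},\qquad \|\mathsf N_p\|\leq\dim p
\end{equation}
on $\ell^2$. The same holds for $s\mapsto p\boxtimes s$.

Let $\bbG$ be a quantum subgroup of $S_N^+$, with Hopf $*$-algebra $\cK$ and fundamental magic unitary $\kappa$. It is of Kac type. We use three standard facts.
\begin{enumerate}[label={\bf (F\arabic*)}]
\item\label{F1} The algebra $\cK$ is the direct sum of the coefficient spaces $\cK_\sigma$, $\sigma\in\Irr\bbG$. These are orthogonal for the Haar state, and the coefficients $\sigma_{mn}$ of a unitary $\sigma$ are orthogonal and of equal norm. Every $\sigma$ occurs in some $\kappa^{\otimes l}$ \cite{NT}.
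\item\label{F2} If the reduced C*-algebra of $\bbG$ is nuclear, then $\bbG$ is coamenable \cite{Rua}.
\item\label{F3} Put $|F|=\sum_{\sigma\in F}(\dim\sigma)^2$. If $\bbG$ is coamenable and $\epsilon>0$, there are finite nonempty sets $F'\subseteq F\subseteq\Irr\bbG$ with $|F'|\geq(1-\epsilon)|F|$, such that $F$ contains all constituents of $\kappa\otimes\sigma$ for $\sigma\in F'$ \cite{Kye}.
\end{enumerate}

\section{The depth of a Hadamard matrix}
Let $H$ be a complex Hadamard matrix of order $N$. Define $P_{ij}\in M_N$ by
$$P_{ij}(a,b)=\tfrac1N\,H_{ia}\overline{H_{ja}}\,\overline{H_{ib}}H_{jb}.$$
This is the projection onto the entrywise quotient of rows $i$ and $j$, so $P=P_H$ is a magic unitary of dimension $N$. It satisfies $\overline P=P$. The constant vector spans a copy of the tensor unit inside $P$. Moreover,
\begin{equation}\label{eq:transpose}
(P_H)_{ij}(a,b)=(P_{H^t})_{ab}(i,j).
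\end{equation}

\begin{defn}
Let $\Irr(H)$ be the set of classes of irreducible constituents of the powers $P^{\boxtimes k}$, $k\geq0$. Put
$$c_k(H)=\dim\End(P^{\boxtimes k}),\qquad w(H)=\sum_{s\in\Irr(H)}(\dim s)^2.$$
We say that $H$ has {\bf finite depth} if $w(H)<\infty$.
\end{defn}

\begin{ex}\label{ex:basic}
For $S_N$, the magic unitary $P$ is the direct sum of the $N$ translations of the group. Thus $w(S_N)=N$ and $c_k(S_N)=N^{2k-1}$. For a Kronecker product, the entries of $P_{H\otimes H'}^{\boxtimes k}$ generate the tensor product of the algebras generated by the entries of $P_H^{\boxtimes k}$ and of $P_{H'}^{\boxtimes k}$. Hence $c_k(H\otimes H')=c_k(H)c_k(H')$.
\end{ex}

\begin{lem}\label{lem:limit}
We have $\lim_k c_k(H)/N^{2k}=1/w(H)$, where $1/\infty=0$.
\end{lem}
\begin{proof}
The operator $\mathsf M=\mathsf N_P/N$ on $\ell^2(\Irr(H))$ is self-adjoint. Since $P$ contains the unit $\mathbf 1$, \eqref{eq:norm} places its spectrum in $[-1+2/N,1]$. So $c_k/N^{2k}=\|\mathsf M^k\delta_{\mathbf 1}\|^2$ tends to the squared norm of the projection of $\delta_{\mathbf 1}$ onto the fixed vectors of $\mathsf M$.

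Let $f$ be a real fixed vector. Then $f/\dim$ is harmonic for the irreducible Markov chain with transition probabilities $\mathsf M_{st}\dim t/\dim s$. Since $f\in\ell^2$, the function $|f/\dim|$ attains its maximum, and so $f/\dim$ is constant. The fixed space is therefore spanned by $\dim$ if $w(H)<\infty$, and is zero otherwise.
\end{proof}

The common kernel of the representations $P^{\boxtimes k}$ is a Hopf $*$-ideal of $\mathcal O(S_N^+)$, because this family is closed under products and conjugates. The quotient $\cK_H$ is the {\bf Hopf image} of $P$ \cite{BB}, and defines a quantum subgroup $\bbG_H$ of $S_N^+$. By construction $\bigoplus_kP^{\boxtimes k}$ is a faithful $*$-representation of $\cK_H$, and
$$\dim\cK_H=w(H).$$
We call $H$ {\bf amenable} if $\bbG_H$ is coamenable. Write $P(y)$ for the image of $y\in\cK_H$ under $\kappa_{ij}\mapsto P_{ij}$, and define functionals $\varphi_{ab}(y)=P(y)(a,b)$.

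\begin{lem}\label{lem:dual}
For each $\sigma\in\Irr\bbG_H$, the matrices $\varphi_{ab}(\sigma)=[\varphi_{ab}(\sigma_{mn})]_{mn}$ form a magic unitary indexed by $(a,b)$. Moreover, $w(H^t)=w(H)$.
\end{lem}
\begin{proof}
By \eqref{eq:transpose}, $\varphi_{ab}(\kappa^{\otimes l})=(P_{H^t}^{\boxtimes l})_{ab}$. Decomposing $\kappa^{\otimes l}$ into irreducibles gives the first claim. It also shows that the $\varphi(\sigma)$ are direct summands of the powers of $P_{H^t}$, and exhaust them.

The convolution products of the $\varphi_{ab}$ are the matrix coefficients of the $P^{\boxtimes k}$, so they separate the points of $\cK_H$. They therefore span the dual of any finite sum of spaces $\cK_\sigma$. Hence the $\varphi(\sigma)$ are irreducible and pairwise inequivalent, and $w(H^t)=\sum_\sigma(\dim\sigma)^2=\dim\cK_H$.
\end{proof}
\noindent The last equality is a case of Sato's theorem on commuting squares \cite{Sat}.

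\section{An obstruction to finite-dimensional isomorphisms}
Let $e_i\in M_N$ be the diagonal matrix units, and let $f_a\in M_N$ be the projection onto the $a$-th column of $H$. We write $M_H$ for $M_N$ with these two partitions of unity. The products $f_be_i$ form a basis. Computing entries gives $f_be_jf_ae_i=P_{ij}(b,a)f_be_i$, so that
\begin{equation}\label{eq:exchange}
e_jf_a=\sum_{i,b}P_{ij}(b,a)\,f_be_i .
\end{equation}
A dimension count shows that $M_H$ is the universal algebra generated by two partitions of unity subject to \eqref{eq:exchange}.

It is convenient to allow one more symbol $\square$ in place of $H$. We set $M_\square=\bbC^N\otimes\bbC^N$, with $e_i=\delta_i\otimes1$, $f_a=1\otimes\delta_a$ and $(P_\square)_{ij}=\delta_{ij}1_N$. The statements of the previous paragraph still hold, and $c_k(\square)=N^{2k}$, $w(\square)=1$.

\begin{defn}
An {\bf equivalence from $H$ to $H'$ over $\cR$} is a unital $*$-homomorphism $\alpha:M_H\to M_{H'}\otimes\cR$ of the form
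$$\alpha(e_j)=\sum_{j'}e'_{j'}\otimes p_{j'j},\qquad \alpha(f_a)=\sum_{a'}f'_{a'}\otimes r_{a'a},$$
where $p$ and $r$ are magic unitaries over $\cR$.
\end{defn}
Equivalences can be composed and tensored, and the coefficient algebras then get tensored. Substitute $\alpha(e_j)$ and $\alpha(f_a)$ in \eqref{eq:exchange} and compare the coefficients of $f'_{b'}e'_{i'}$. We find that a pair $(p,r)$ defines an equivalence if and only if, for all $i',j$,
\begin{equation}\label{eq:intertwine}
\Big(\sum_{j'}P'_{i'j'}\otimes p_{j'j}\Big)\,r\;=\;r\,\Big(\sum_iP_{ij}\otimes p_{i'i}\Big)\qquad\text{in }M_N\otimes\cR .
\end{equation}
That is, {\bf $r$ is a unitary intertwiner from $p\boxtimes P$ to $P'\boxtimes p$}.

\begin{thm}\label{thm:obstruction}
If there is an equivalence of dimension $D$ from $H$ to $H'$, then
$$D^{-2}\leq\frac{c_k(H)}{c_k(H')}\leq D^2\qquad\text{for all }k.$$
In particular, $w(H)\leq D^2w(H')$ and $w(H')\leq D^2w(H)$.
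\end{thm}
\begin{proof}
Iterating \eqref{eq:intertwine} gives $p\boxtimes P^{\boxtimes k}\cong P'^{\boxtimes k}\boxtimes p$. For any object $X$, the number $\dim\End(X)$ is the squared $\ell^2$-norm of its multiplicity vector. Tensoring with $\id_p$ is injective on morphisms, so \eqref{eq:norm} yields
$$c_k(H)\leq\dim\End(p\boxtimes P^{\boxtimes k})=\dim\End(P'^{\boxtimes k}\boxtimes p)\leq D^2c_k(H').$$
The other inequality is symmetric. The last claim follows from Lemma \ref{lem:limit}.
\end{proof}

We now pass between equivalences and graphs. Part (1) is essentially in \cite{Gro}, and we include the argument for completeness.

\begin{prop}\label{prop:graphs}
Let $H,H'$ be Hadamard matrices of order $N\geq2$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $\Gamma(H)$ and $\Gamma(H')$ have a quantum isomorphism of dimension $D$. Then, for $H''=H'$ or $H''=H'^t$, there are equivalences of dimension at most $D$ from $H$ to $H''$ and from $H^t$ to $H''^t$.
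\item An equivalence from $H$ to $H'$ over a finite factor $\cR$ gives a quantum isomorphism of $\Gamma(H)$ and $\Gamma(H')$ over $M_2(\cR)$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a function on the vertices \emph{even} or \emph{odd} according to its behaviour under the antipodal map $i^+\leftrightarrow i^-$, $a^+\leftrightarrow a^-$. The adjacency operator interchanges the row and column sides. It acts by the all-ones matrix on even functions, and by $H$ and $H^t$ on odd functions.

(1) Let $UA=A'U$. Passing to a direct summand, we may assume that $U$ is irreducible. The function $s$ that equals $1$ on row vertices and $-1$ on column vertices spans the $(-N)$-eigenspace of $A$. So there is an operator $y$ with $\sum_\eta U_{\xi\eta}s(\eta)=s'(\xi)y$ for all $\xi$. Multiplying by $U_{\xi\eta}$ on either side gives
$$yU_{\xi\eta}=s'(\xi)s(\eta)U_{\xi\eta}=U_{\xi\eta}y.$$
Hence $y=\pm1$, and $U$ preserves or exchanges the two sides. Replacing $H'$ by $H'^t$ if necessary, we may assume that it preserves them.

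Two distinct vertices on one side have no common neighbour if they are antipodal, and $N/2$ otherwise. Since $U$ intertwines $A^2$ with $A'^2$, it also intertwines the antipodal maps. Put
$$p_{ij}=U_{i^+j^+}+U_{i^+j^-},\qquad u_{ij}=U_{i^+j^+}-U_{i^+j^-},$$
and define $r,v$ in the same way on the column side. Then $p,r$ are magic unitaries and $u,v$ are unitaries. We have $u(e_j\otimes1)u^*=\sum_ie_i\otimes p_{ij}$, and likewise for $v$ and $r$. On odd functions, $UA=A'U$ reads $uH=H'v$. Since $f_a=He_aH^t/N$, the map $x\mapsto u(x\otimes1)u^*$ is an equivalence. Exchanging rows and columns gives the equivalence between the transposes.

(2) Any two unital embeddings of $M_N$ in a finite factor are unitarily conjugate. So $\alpha(x)=u(x\otimes1)u^*$ for some unitary $u\in M_N(\cR)$. Put $v=H'^{-1}uH$, which is unitary. The form of $\alpha$ gives $u_{ij}u_{ij}^*=p_{ij}$ and $v_{ab}v_{ab}^*=r_{ab}$.

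Evaluating on the basis $f_be_i$ shows that $(\Tr\otimes\id)\alpha=\Tr(\cdot)1$. Therefore $\sum_iu_{ij}u_{il}^*=\delta_{jl}$. This says that the transpose $u^t=[u_{ji}]$ is a coisometry, so it is unitary, as $\cR$ is finite. Then $v^t$ is unitary too. It follows that the projections $u_{ij}^*u_{ij}$ form a magic unitary, and so do the $v_{ab}^*v_{ab}$. Define
$$\tilde u_{ij}=\begin{pmatrix}0&u_{ij}\\u_{ij}^*&0\end{pmatrix},\qquad
\tilde v_{ab}=\begin{pmatrix}0&v_{ab}\\v_{ab}^*&0\end{pmatrix}.$$
These are self-adjoint partial isometries whose squares form magic unitaries. Since $H$ and $H'$ are real, $\tilde uH=H'\tilde v$, and hence $\tilde vH^t=H'^t\tilde u$. Set
$$U_{i^\varepsilon j^\delta}=\tfrac12(\tilde u_{ij}^2+\varepsilon\delta\,\tilde u_{ij}),\qquad U_{a^\varepsilon b^\delta}=\tfrac12(\tilde v_{ab}^2+\varepsilon\delta\,\tilde v_{ab}),$$
with all other entries zero. This is a magic unitary, and it intertwines the adjacency operators on both even and odd functions.
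\end{proof}

\section{Building strategies from the Hopf image}
We now show that Theorem \ref{thm:obstruction} detects the only obstruction to reaching $\square$. The idea is that the regular representation of $\cK_H$ absorbs $P$.

\begin{construction}[{\bf The regular equivalences}]\label{const:regular}
Let $H$ be a complex Hadamard matrix, and let $L^2$ be the completion of $\cK_H$ for the Haar state. Let $p_{ij}$ be left multiplication by $\kappa_{ij}$, and put
$$\rho_{ab}=(\id\otimes\varphi_{ab})\Delta,\qquad\lambda_{ab}=(\varphi_{ab}\otimes\id)\Delta .$$
Both maps preserve each $\cK_\sigma$. In the basis $\sigma_{mn}$ of \ref{F1}, they act as $1\otimes\varphi_{ab}(\sigma)$ and $\varphi_{ab}(\sigma)^t\otimes1$. By Lemma \ref{lem:dual}, $\rho$ and $\lambda$ are therefore magic unitaries over $B(L^2)$, as is $\rho^*$.

As operators on $\bbC^N\otimes L^2$, and in Sweedler notation,
$$\rho(\xi\otimes y)=P(y_{(2)})\xi\otimes y_{(1)},\qquad\lambda(\xi\otimes y)=P(y_{(1)})\xi\otimes y_{(2)}.$$
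Since $\Delta$ and $P$ are multiplicative and $\Delta(\kappa_{ij})=\sum_l\kappa_{il}\otimes\kappa_{lj}$, we obtain
$$\rho\,(1\otimes p_{ij})=\Big(\sum_lP_{lj}\otimes p_{il}\Big)\rho,\qquad
\lambda\,(1\otimes p_{ij})=\Big(\sum_lP_{il}\otimes p_{lj}\Big)\lambda .$$
By \eqref{eq:intertwine}, the pair $(p,\rho^*)$ is an {\bf equivalence from $H$ to $\square$}, and the pair $(p,\lambda)$ is an {\bf equivalence from $\square$ to $H$}. If $H$ has finite depth, both have dimension $w(H)$.
\end{construction}

\begin{lem}\label{lem:amenable}
If $H$ is amenable, there are equivalences from $H$ to $\square$ and from $\square$ to $H$ over a tracial ultraproduct of matrix algebras.
\end{lem}
\begin{proof}
Take $F'_n\subseteq F_n$ as in \ref{F3}, with $\epsilon=1/n$. Let $Q_n$ be the projection onto $\bigoplus_{\sigma\in F_n}\cK_\sigma$, which has rank $|F_n|$. It commutes with every $\rho_{ab}$ and $\lambda_{ab}$. The operator $p_{ij}$ maps $\bigoplus_{\sigma\in F'_n}\cK_\sigma$ into the range of $Q_n$, so in the Hilbert--Schmidt norm
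$$\|(1-Q_n)p_{ij}Q_n\|_2^2\leq|F_n|-|F_n'|\leq|F_n|/n .$$
As $p_{ij}$ is self-adjoint, $\|[Q_n,p_{ij}]\|_2/\|Q_n\|_2\to0$. Thus $x\mapsto(Q_nxQ_n)_n$ is a unital $*$-homomorphism from the algebra generated by the entries of $p,\rho,\lambda$ into $\prod_\cU M_{|F_n|}$. Apply it to Construction \ref{const:regular}.
\end{proof}

\begin{thm}[{\bf Theorem \ref{B}}]\label{thm:criterion}
Statements (B1), (B2) and (B3) hold.
\end{thm}
\begin{proof}
Suppose there is a quantum isomorphism of dimension $D$. Proposition \ref{prop:graphs}(1) and Theorem \ref{thm:obstruction} give $w(H)\leq D^2w(H'')$, and $w(H'')=w(H')$ by Lemma \ref{lem:dual}. This proves necessity in (B1) and the lower bound in (B2).

Conversely, compose the equivalences of Construction \ref{const:regular} from $H$ to $\square$ and from $\square$ to $H'$. If both matrices have finite depth, the result has dimension $w(H)w(H')$, and Proposition \ref{prop:graphs}(2) doubles it. For (B3), use Lemma \ref{lem:amenable} instead. The von Neumann tensor product of the two ultraproducts and $M_2$ is a finite factor that embeds in $R^\cU$.
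\end{proof}

\section{Applications}
\subsection{Two graphs on 64 vertices}
\begin{construction}[{\bf The matrix $H_\omega$}]\label{const:sixteen}
Let $\bbF_4=\{0,1,\omega,\omega^2\}$, and let $E$ be the additive group $\bbF_2\times\bbF_4$. Define permutations of $E$ by
$$\pi_0=\id,\qquad\pi_1(0,v)=(0,v),\qquad\pi_1(1,v)=(1,\omega v).$$
Index the rows by $(\chi,i)\in\widehat E\times\bbF_2$ and the columns by $(x,j)\in E\times\bbF_2$, and put
$$(H_\omega)_{(\chi,i),(x,j)}=(-1)^{ij}\chi(\pi_ix).$$
Thus $H_\omega=\left(\begin{smallmatrix}S&S\\S'&-S'\end{smallmatrix}\right)$, where $S=S_8$ and $S'$ is $S$ with three columns permuted cyclically. It is a Hadamard matrix of order $16$.

We describe $\cK=\cK_{H_\omega}$ by an automaton. Conjugate $\kappa$ by the Fourier transform of $E$:
$$\hat\kappa_{(s,i),(t,i')}=\frac18\sum_{\chi,\chi'}\chi(s)\chi'(t)\,\kappa_{(\chi,i),(\chi',i')},\qquad s,t\in E.$$
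These elements generate $\cK$, and still satisfy $\Delta(\hat\kappa_{\sigma\tau})=\sum_\upsilon\hat\kappa_{\sigma\upsilon}\otimes\hat\kappa_{\upsilon\tau}$. Give $\bbC^{16}$ the orthonormal basis of \emph{letters}
$$(x,\epsilon)=\delta_x\otimes\tfrac1{\sqrt2}\big((-1)^{\epsilon j}\big)_j,\qquad x\in E,\ \epsilon\in\bbF_2.$$
By orthogonality of characters, $P(\hat\kappa_{(s,i),(t,i')})$ sends $(x,\epsilon)$ to $(y,\epsilon)$ if
\begin{equation}\label{eq:automaton}
i'=i+\epsilon,\qquad\pi_ix+\pi_iy=s,\qquad\pi_{i'}x+\pi_{i'}y=t,
\end{equation}
and to zero if there is no such $y$.

We read \eqref{eq:automaton} as follows. In state $(s,i)$, the automaton reads $(x,\epsilon)$, writes $(y,\epsilon)$ and moves to state $(t,i')$. The state and the letter read determine the rest. In $P^{\boxtimes k}$, the element $\hat\kappa_{\sigma\tau}$ then sends a word of length $k$ to the output of the run that starts at $\sigma$, provided the run ends at $\tau$. Otherwise it sends the word to zero. Consequently
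$$g_\sigma=\sum_\tau\hat\kappa_{\sigma\tau}\in\cK$$
permutes the words. It is an involution, since \eqref{eq:automaton} is symmetric in $x$ and $y$. Each $g_\sigma\hat\kappa_{\sigma\tau}$ is a projection that is diagonal in the basis of words. Let $G$ be the group generated by the $g_\sigma$.
\end{construction}

\begin{lem}\label{lem:solvable}
The group $G$ is solvable, and $H_\omega$ is amenable.
\end{lem}
\begin{proof}
Write the $\ell$-th letter of a word as $((c_\ell,v_\ell),\epsilon_\ell)$, and the initial state as $((s_0,s_1),i)$. The permutations $\pi_0,\pi_1$ fix the first coordinate and are $\bbF_4$-linear in the second. So the automaton fixes each $\epsilon_\ell$ and adds $s_0$ to each $c_\ell$. For fixed $(c_\ell,\epsilon_\ell)_\ell$, the new $v$-coordinates are linear functions of $s_1$ and the $v_\ell$.

View the words as a vector bundle over the set of sequences $(c_\ell,\epsilon_\ell)_\ell$. Then $G$ acts by bundle maps that are affine on fibres. Taking the linear part is a homomorphism whose kernel consists of fibrewise translations, and so is abelian. The linear part of a generator is found by setting $s_1=0$. It is the identity if $s_0=0$, and otherwise it is one of the two involutions
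$$g=g_{((1,0),0)},\qquad h=g_{((1,0),1)}.$$
The image is thus dihedral, and $G$ is solvable.

The $G$-conjugates of the projections $g_\sigma\hat\kappa_{\sigma\tau}$ are diagonal, so they commute in $\cK$. Together with $G$ they generate $\cK$. Hence the reduced C*-algebra is a quotient of the crossed product of a commutative C*-algebra by an amenable group. It is nuclear, and \ref{F2} applies.
\end{proof}

\begin{lem}\label{lem:infinite}
The element $hg$ has infinite order, and $H_\omega$ has infinite depth.
\end{lem}
\begin{proof}
The automaton also acts on infinite words. Consider those with all $\epsilon_\ell=1$, with $c_\ell=0$ for odd $\ell$, and with $c_\ell=1$ for even $\ell$. Each of $g$ and $h$ flips every $c_\ell$, so $hg$ preserves this set. Let $v,v',v''$ be the $v$-coordinates of such a word, of its image under $g$, and of its image under $hg$. For any sequence $d$, put
$$d^o=\sum_{m\geq0}d_{2m+1}z^m,\qquad d^e=\sum_{m\geq0}d_{2m+2}z^m\qquad\text{in }\bbF_4[[z]].$$

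Let $x_\ell,y_\ell\in E$ be the input and output in the run of $g$. Let $d_\ell$ and $\tilde d_\ell$ be the second coordinates of $x_\ell+y_\ell$ and $\pi_1x_\ell+\pi_1y_\ell$. Then
$$d_\ell=v_\ell+v'_\ell,\qquad
\tilde d_\ell=\begin{cases}v_\ell+\omega v'_\ell&\ell\text{ odd},\\ \omega v_\ell+v'_\ell&\ell\text{ even}.\end{cases}$$
The index $i$ of the state alternates, starting at $0$. So \eqref{eq:automaton} says that $d_1=0$, $\tilde d_1=\tilde d_2$, $d_2=d_3$, and so on. Equivalently, $\tilde d^o=\tilde d^e$ and $d^o=zd^e$.

For the run of $h$, the same formulas define $d$ and $\tilde d$ with $v''$ in place of $v$. Now $i$ starts at $1$, so the conditions are $d^o=d^e$ and $\tilde d^o=z\tilde d^e$. In matrix form, the two runs give
$$\begin{pmatrix}\omega&1\\1&z\end{pmatrix}\!\begin{pmatrix}v'^o\\v'^e\end{pmatrix}
=\begin{pmatrix}1&\omega\\1&z\end{pmatrix}\!\begin{pmatrix}v^o\\v^e\end{pmatrix},\qquad
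\begin{pmatrix}1&1\\1&\omega z\end{pmatrix}\!\begin{pmatrix}v''^o\\v''^e\end{pmatrix}
=\begin{pmatrix}1&1\\\omega&z\end{pmatrix}\!\begin{pmatrix}v'^o\\v'^e\end{pmatrix}.$$
All four matrices are invertible over $\bbF_4[[z]]$. Hence $hg$ acts on $\bbF_4[[z]]^2$ by a matrix with determinant
$$\Big(\frac{z+\omega}{\omega z+1}\Big)^2 .$$
This rational function is nonconstant because $\omega^2\neq1$. So $hg$ has infinite order.

If $\cK$ were finite-dimensional, it would act faithfully on $\bigoplus_{k\leq k_0}P^{\boxtimes k}$ for some $k_0$. Then $G$ would permute a finite set of words faithfully, which is impossible.
\end{proof}

\begin{thm}[{\bf Theorem \ref{A}}]\label{thm:sixteen}
We have $\Gamma(H_\omega)\cong_{qa}\Gamma(S_{16})$ and $\Gamma(H_\omega)\not\cong_q\Gamma(S_{16})$.
\end{thm}
\begin{proof}
The matrix $S_{16}$ has finite depth, and so is amenable. Apply (B3) with Lemma \ref{lem:solvable}, and (B1) with Lemma \ref{lem:infinite}.
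\end{proof}

\subsection{Many classes, and expensive isomorphisms}
\begin{thm}\label{thm:classes}
Let $H$ be a Hadamard matrix and $m\geq1$. For $0\leq b\leq m$, put
$$H_b=H\otimes H_\omega^{\otimes b}\otimes S_{16}^{\otimes(m-b)}.$$
Then $\Gamma(H_b)\cong_{qa}\Gamma(H_{b'})$ for all $b,b'$, while $\Gamma(H_b)\cong_q\Gamma(H_{b'})$ only if $b=b'$.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:amenable} and \ref{lem:solvable}, there are equivalences between $H_\omega$ and $S_{16}$, in both directions, over a finite factor that embeds in $R^\cU$. Tensor them with identity equivalences and apply Proposition \ref{prop:graphs}(2). This gives the first claim.

For the second, put $C_k(H)=c_k(H)c_k(H^t)$. By Proposition \ref{prop:graphs}(1) and Theorem \ref{thm:obstruction}, a quantum isomorphism of dimension $D$ forces $D^{-4}\leq C_k(H_b)/C_k(H_{b'})\leq D^4$ for all $k$. By Example \ref{ex:basic}, this ratio is $\big(C_k(H_\omega)/C_k(S_{16})\big)^{b-b'}$. The base tends to $0$ by Lemmas \ref{lem:limit} and \ref{lem:infinite}, so $b=b'$.
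\end{proof}

Now let $E$ be an elementary abelian $2$-group of order $n\geq2$, and let $N=n^2$. Let $\theta:E\times E\to\bbF_2$ be the indicator function of $(0,0)$. With rows $(\chi,b)\in\widehat E\times E$ and columns $(x,\psi)\in E\times\widehat E$, define
$$(H_\theta)_{(\chi,b),(x,\psi)}=\chi(x)\psi(b)(-1)^{\theta(b,x)}.$$
This Hadamard matrix is $S_N$ with one $n\times n$ block negated.

\begin{thm}\label{thm:cost}
We have $2^{N-4n+2}\leq w(H_\theta)\leq N2^N$. Hence $\Gamma(H_\theta)\cong_q\Gamma(S_N)$, and the least dimension $D$ of a quantum isomorphism satisfies
$$\tfrac12N-O(\sqrt N)\leq\log_2D\leq N+O(\log N).$$
\end{thm}
\begin{proof}
Conjugate $\kappa$ by the Fourier transform in $\chi$, as in Construction \ref{const:sixteen}. Use the letters $(x,c)=\delta_x\otimes n^{-1/2}(\psi(c))_\psi$, where $x,c\in E$. Then $P(\hat\kappa_{(s,b),(t,b')})$ vanishes unless $s=t$. For $s=t$, it sends $(x,c)$ to
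$$\delta_{c,b+b'}\,(-1)^{\theta(b,x)+\theta(b,x+s)+\theta(b',x)+\theta(b',x+s)}\,(x+s,c).$$
For a word $(x_\ell,c_\ell)_{\ell\leq k}$, put $C_\ell=c_1+\dots+c_\ell$. Let $\tau_s$ add $s$ to every $x_\ell$, and let $z_c$ be the projection onto the words with $C_k=c$. For $F:E\times E\to\bbF_2$, let $Y_F$ multiply the word by
$$(-1)^{\sum_\ell\left(F(C_{\ell-1},x_\ell)+F(C_\ell,x_\ell)\right)}.$$
On $\bigoplus_kP^{\boxtimes k}$ we then have
$$\hat\kappa_{(s,b),(s,b')}=\tau_sY_{F_{s,b}}z_{b+b'},\qquad F_{s,b}=\delta_b\otimes(\delta_0+\delta_s).$$
The operators $\tau_sY_Fz_c$ span an algebra of dimension at most $n^22^N$. This gives the upper bound on $w(H_\theta)$.

Summing over $b'$ shows that $\tau_sY_{F_{s,b}}\in\cK_{H_\theta}$. Multiplying two such elements with the same $s$ gives $Y_F\in\cK_{H_\theta}$ for $F=(\delta_0+\delta_b)\otimes(\delta_0+\delta_s)$. Since $Y_FY_{F'}=Y_{F+F'}$, this holds for all $F$ in a space of dimension $(n-1)^2$ over $\bbF_2$.

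The words with $C_k=0$ form a monoid, and the sign defining $Y_F$ is a character of it. Testing words of length two shows that this character is trivial only if $F(C,x)=F_1(C)+F_2(x)$. Such $F$ form a space of dimension $2n-1$. Distinct characters of a monoid are linearly independent, so
$$\dim\cK_{H_\theta}\geq2^{(n-1)^2-(2n-1)}=2^{N-4n+2}.$$
The remaining claims follow from (B1) and (B2).
\end{proof}

\subsection{Quantum spin models beyond bubbling}
We use the terminology of \cite{BHV} for quantum graphs and quantum spin models. Let $H$ be a complex Hadamard matrix of order $N\geq3$, or the symbol $\square$. Give $M_H$ its normalized trace $\tr$, which for $\square$ is the uniform one. Let $\cA$ and $\cB$ be the spans of the $e_i$ and of the $f_a$, and let $E_\cA,E_\cB$ be the trace-preserving conditional expectations onto them. Define
$$\hat T_H=N(E_\cA+E_\cB)-2\id .$$
Then $\hat T_\square$ is the adjacency operator of the classical $N\times N$ lattice graph. This graph is $3$-point regular and gives a spin model for the Kauffman polynomial \cite{Jae}.

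A quantum isomorphism of dimension $D$ between such quantum graphs is a unital $*$-homomorphism $\beta:M_H\to M_{H'}\otimes M_D$ that intertwines the adjacency operators and induces a unitary $\ell^2(M_H)\otimes\bbC^D\to\ell^2(M_{H'})\otimes\bbC^D$ \cite{MRV}. Bubbling produces isomorphisms of this kind.

\begin{thm}\label{thm:lattice}
The pair $(M_N,\hat T_H)$ is a $3$-point regular quantum graph with the parameters of the lattice graph. The coefficients of the lattice model define a quantum spin model on it for the Kauffman polynomial. It is finite-dimensionally quantum isomorphic to the lattice graph if and only if $H$ has finite depth.
\end{thm}
\begin{proof}
Let $\alpha$ be the equivalence from $H$ to $\square$ of Construction \ref{const:regular}, given by magic unitaries $p$ and $r$. The elements $Nf_be_i$ form orthonormal bases of $M_H$ and $M_\square$. In these bases $\alpha$ has matrix $[r_{b'b}p_{i'i}]$, which is a product of two unitaries. From $E_\cA(f_be_i)=e_i/N$ and $E_\cB(f_be_i)=f_b/N$, we see that $\alpha$ intertwines $\hat T_H$ and $\hat T_\square$.

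The tensor powers of this unitary therefore intertwine every operator built from the multiplication, the unit, the adjacency operator and their adjoints. So a linear identity among such operators holds for $H$ if it holds for $\square$. Schur idempotency, $3$-point regularity, the spin model axioms and the Kauffman exchange relation are identities of this kind. If $H$ has finite depth, then $\alpha$ is finite-dimensional.

Conversely, let $\beta$ be a quantum isomorphism of dimension $D$ to the lattice graph, which we may take to be irreducible. The $(N-2)$-eigenspace of $\hat T_H$ is $V=\cA_0\oplus\cB_0$, where the subscript denotes the traceless part. Let $\mu:V\otimes V\to V$ be multiplication followed by the projection onto $V$, and put
$$Z=(\mu\otimes\id)(\id\otimes\mu^\dag)-\mu^\dag\mu .$$
Products of an element of $\cA_0$ and an element of $\cB_0$ are orthogonal to $V$. So $Z$ preserves $\cA_0\otimes\cA_0$ and $\cB_0\otimes\cB_0$, and vanishes on the mixed summands. For self-adjoint $x,y,x',y'\in\cA_0$, commutativity of $\cA$ gives
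$$\langle x'\otimes y',Z(x\otimes y)\rangle=\tr(xy)\tr(x'y')-\tr(xx')\tr(yy').$$
Thus $Z$ has the nonzero eigenvalues $-1$ and $N-2$ on $\cA_0\otimes\cA_0$, and likewise on $\cB_0\otimes\cB_0$. Let $\gamma$ be $1$ on $\cA_0$ and $-1$ on $\cB_0$. The support projection of $Z$ is then $(1+\gamma\otimes\gamma)/2$. The same holds for $\square$, with an operator $\gamma'$.

Let $b$ be the unitary that $\beta$ induces on $V$, and put $\tilde b=(\gamma'\otimes1)b(\gamma\otimes1)$. The operator $b_{13}b_{23}$ intertwines the two copies of $Z$, and hence their support projections. So $\tilde b_{13}\tilde b_{23}=b_{13}b_{23}$, that is,
$$b_{13}^*\tilde b_{13}=b_{23}\tilde b_{23}^*.$$
The two sides act trivially on different legs, so both equal $1\otimes1\otimes y$ for some $y\in M_D$. In bases of eigenvectors for $\gamma$ and $\gamma'$, each entry $b_{\xi\eta}$ satisfies $b_{\xi\eta}y=\pm b_{\xi\eta}=yb_{\xi\eta}$, with the sign given by the product of the two eigenvalues. Since $V$ generates $M_H$, irreducibility gives $y=\pm1$.

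After exchanging the two coordinates of the lattice if necessary, $\beta$ therefore maps $\cA$ into $\cA\otimes M_D$ and $\cB$ into $\cB\otimes M_D$. It is unital and preserves the trace, so its coefficients on the $e_j$ and on the $f_a$ form magic unitaries. Hence $\beta$ is an equivalence from $H$ to $\square$, and Theorem \ref{thm:obstruction} gives $w(H)\leq D^2$.
\end{proof}

\begin{ex}
By Lemma \ref{lem:infinite}, the quantum graph $(M_{16},\hat T_{H_\omega})$ is a Kauffman spin model that is not a bubbling of the lattice graph. There are already such examples on $M_4$. Indeed, the complex Hadamard matrix with rows $(1,1,1,1)$, $(1,t,-1,-t)$, $(1,-1,1,-1)$ and $(1,-t,-1,t)$ has infinite depth when $|t|=1$ and $t$ is not a root of unity \cite{BN}. So the regularity parameters of a quantum spin model do not determine its bubbling class.
\end{ex}

\bigskip
We end by asking whether amenability can be dropped from (B3). By \cite{CM,Gro}, a negative answer would give an explicit pair of distance-regular graphs related by $\cong_{qc}$ but not by $\cong_{qa}$.

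\begin{thebibliography}{AMRSSV}\small
\bibitem[AMRSSV]{AMRSSV} A. Atserias, L. Man\v cinska, D. Roberson, R. \v S\'amal, S. Severini and A. Varvitsiotis, \emph{Quantum and non-signalling graph isomorphisms}, J. Combin. Theory Ser. B 136 (2019).
\bibitem[BB]{BB} T. Banica and J. Bichon, \emph{Hopf images and inner faithful representations}, Glasg. Math. J. 52 (2010).
\bibitem[BN]{BN} T. Banica and R. Nicoara, \emph{Quantum groups and Hadamard matrices}, Panamer. Math. J. 17 (2007).
\bibitem[BGHP]{BGHP} M. Brannan, D. Gromada, R. Hern\'andez Palomares and N. Priebe, \emph{Complex Hadamard matrices -- quantum symmetries, equivalence and non-local games}, arXiv:2608.14858.
\bibitem[BHV]{BHV} N. Bravo Hern\'andez, R. Hern\'andez Palomares and F. Viales Sol\'is, \emph{Quantum graphs and spin models}, arXiv preprint, January 2026.
\bibitem[BM]{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000).
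\bibitem[Bur]{Bur} R. Burstein, \emph{Group-type subfactors and Hadamard matrices}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[CM]{CM} A. Chan and W. J. Martin, \emph{Quantum isomorphism of graphs from association schemes}, J. Combin. Theory Ser. B 164 (2024).
\bibitem[GM]{GM} Y. Glasner and S. Mozes, \emph{Automata and square complexes}, Geom. Dedicata 111 (2005).
\bibitem[Gro]{Gro} D. Gromada, \emph{Quantum symmetries of Hadamard matrices}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem[Jae]{Jae} F. Jaeger, \emph{Strongly regular graphs and spin models for the Kauffman polynomial}, Geom. Dedicata 44 (1992).
\bibitem[Jon]{Jon} V. F. R. Jones, \emph{Planar algebras, I}, New Zealand J. Math. 52 (2021).
\bibitem[KPS]{KPS} S.-J. Kim, V. Paulsen and C. Schafhauser, \emph{A synchronous game for binary constraint systems}, J. Math. Phys. 59 (2018).
\bibitem[Kye]{Kye} D. Kyed, \emph{$L^2$-Betti numbers of coamenable quantum groups}, M\"unster J. Math. 1 (2008).
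\bibitem[MR]{MR} L. Man\v cinska and D. Roberson, \emph{Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs}, FOCS 2020.
\bibitem[MRV]{MRV} B. Musto, D. Reutter and D. Verdon, \emph{A compositional approach to quantum functions}, J. Math. Phys. 59 (2018).
\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Soc. Math. France, 2013.
\bibitem[Nom]{Nom} K. Nomura, \emph{Spin models constructed from Hadamard matrices}, J. Combin. Theory Ser. A 68 (1994).
\bibitem[Rua]{Rua} Z.-J. Ruan, \emph{Amenability of Hopf von Neumann algebras and Kac algebras}, J. Funct. Anal. 139 (1996).
\bibitem[Sat]{Sat} N. Sato, \emph{Two subfactors arising from a non-degenerate commuting square}, Pacific J. Math. 180 (1997).
\bibitem[SS]{SS} R. Skipper and B. Steinberg, \emph{Lamplighter groups, bireversible automata, and rational series over finite rings}, Groups Geom. Dyn. 14 (2020).
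\bibitem[Slo]{Slo} W. Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi 7 (2019).
\bibitem[Wis]{Wis} D. Wise, \emph{Complete square complexes}, Comment. Math. Helv. 82 (2007).
\end{thebibliography}
\end{document}
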